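\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\vv}{\mathfrak v}
\newcommand{\s}{\mathfrak s}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[Quasi-invariance on semi-infinite nilpotent groups]{Quasi-invariance
with the Cameron--Martin constant for subelliptic heat kernel measures on
semi-infinite nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider subelliptic heat kernel measures on infinite-dimensional nilpotent
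Lie groups of any step whose commutator subgroup has finite dimension. We prove
that they are quasi-invariant under exactly the Cameron--Martin subgroup. The
$L^q$-norms of the Radon--Nikodym derivatives are at most $\exp(K(q-1)d^2/2T)$,
where $d$ is the horizontal length of the translation. The factor $K$ is bounded
in terms of the dimension of the commutator subgroup alone, and it tends to the
optimal value $1$ as $qd/\sqrt T\to\infty$. For the Heisenberg-like groups
treated by Baudoin, Gordina and Melcher, we obtain $K=1$ up to an explicit
additive error which does not depend on $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove a Cameron--Martin theorem, with asymptotically optimal $L^q$-bounds, for
subelliptic heat kernel measures on infinite-dimensional nilpotent groups of
arbitrary step. Our starting point is a theorem of Baudoin, Gordina and Melcher
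\cite{BGM} in step two. Let $G=W\times\mathbf C$ be the Heisenberg-like group
defined by a skew form $\omega:W\times W\to\mathbf C$, with
$m=\dim\mathbf C<\infty$. They showed that translation by an element $y$ of the
Cameron--Martin subgroup changes the heat kernel measure $\nu_T$ by a density
$J_y$, and gave the bound
\begin{equation}\label{e.bgm}
\ln\|J_y\|_{L^q(\nu_T)}\le
\Big(1+\frac{2\|\omega\|_2^2}{\rho_2}\Big)\frac{q\,d^2(\e,y)}{4T}.
\end{equation}
Here $\|\omega\|_2^2$ and $\rho_2$ are the trace and the least eigenvalue of one
$m\times m$ matrix. The coefficient of $qd^2/2T$ is therefore at least
$m+\frac12$, whereas for a Gaussian measure it is $1$.

Driver, Eldredge and Melcher \cite{DEM} reproved quasi-invariance on these groups
and showed that the densities are smooth. Baudoin and Eldredge \cite{BE} gave
another proof, with bounds asymptotically equivalent to those of \cite{BGM} as
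$q\to\infty$. Phillips \cite{Ph} studies quasi-invariance on Heisenberg-like
groups with infinitely many vertical directions. In higher step, Melcher
\cite{M1,M2} proved quasi-invariance for \emph{elliptic} heat kernel measures,
extending the work of Driver and Gordina \cite{DG1}. Baudoin and Yang \cite{BY}
recently obtained reverse log Sobolev and Wang type Harnack inequalities on all
finite-dimensional Lie groups of polynomial growth. On Carnot groups their
constants depend on the homogeneous dimension, so they do not pass to our
setting. We know of no earlier subelliptic quasi-invariance theorem for the
groups below beyond step two, and of no earlier bound with the Gaussian leading
constant even in step two.

\subsection{Statement of results}

Let $(W,H,\mu)$ be an abstract Wiener space. Let $\g=W\oplus\vv$ be a nilpotent
Lie algebra with continuous bracket such that
\begin{equation}\label{e.h}
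[\g,\g]=\vv,\qquad \dim\vv\le m<\infty .
\end{equation}
Write $G$ for the associated group, $G_{CM}=H\oplus\vv$ for its Cameron--Martin
subgroup, and $d$ for the horizontal distance on $G_{CM}$. Let $\nu_T$ be the law
of $g_T$, where $dg_t=g_t\circ dB_t$, $g_0=\e$, and $B$ is Brownian motion on
$W$. Precise definitions are in Sections \ref{s.groups} and \ref{s.BM}. The
groups of \cite{BGM} are those in which $\vv$ is central.

\begin{thm}\label{t.main}
For each $m\ge1$ there is a continuous non-increasing function
$K_m:[0,\infty)\to[1,\infty)$, with $\lim_{r\to\infty}K_m(r)=1$, such that the
following holds for every $G$ as above, every $T>0$ and every $y=(h,v)\in G$.
\begin{enumerate}
\item If $h\notin H$, the left and right translates of $\nu_T$ by $y$ are
singular to $\nu_T$.
\item If $h\in H$, both translates are equivalent to $\nu_T$. The density $J_y$
of either one satisfies, for all $q\in(1,\infty)$,
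\begin{equation}\label{e.main}
\frac{(q-1)\|h\|_H^2}{2T}\le\ln\|J_y\|_{L^q(\nu_T)}
\le K_m\Big(\frac{q\,d(\e,y)}{\sqrt T}\Big)\frac{(q-1)d^2(\e,y)}{2T}.
\end{equation}
\end{enumerate}
\end{thm}

For $y=(h,0)$ we have $d(\e,y)=\|h\|_H$, so the limiting value $1$ is optimal on
every one of these groups. In step two the error can be made explicit.

\begin{thm}\label{t.two}
Suppose that $\vv$ is central. For all $y\in G_{CM}$, $T>0$ and $q\in(1,\infty)$,
\begin{equation}\label{e.two}
\ln\|J_y\|_{L^q(\nu_T)}\le\frac{(q-1)d^2(\e,y)}{2T}
+20m(m+1)\frac{d(\e,y)}{\sqrt T}.
\end{equation}
Moreover, $J_y$ is bounded if and only if $y\in\vv$. If $y=\sum_i s_i[h_i,h_i']$
with each pair $h_i,h_i'$ orthonormal in $H$, then
$|\ln J_y|\le 2\pi(m+1)T^{-1}\sum_i|s_i|$.
\end{thm}

One might hope to take $K_m\equiv1$, or to allow $\dim\vv=\infty$. Section
\ref{s.sharp} rules out both. Necessarily $K_m(0)\ge(m^2+3m+4)/4$, and with
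$\dim\vv=\infty$ every non-trivial horizontal translate of $\nu_T$ can be
singular, already in step two.

We do not determine the best value of $K_m(0)$, and we claim no improvement on
\eqref{e.bgm} in step two when $qd/\sqrt T$ is small. In higher step our proof
gives no rate for the convergence $K_m\to1$.

\subsection{Discussion of proofs}

As in \cite{BGM}, we prove a reverse log Sobolev inequality on finite-dimensional
subgroups, integrate it by Wang's method \cite{W}, and pass to the limit as in
\cite{DG2}. In \cite{BGM} the first of these steps rests on the
curvature-dimension inequality of Baudoin and Garofalo \cite{BG}, which is
adapted to step two. We use the following argument in its place.

Let $M(N)$ be the largest value of $|\nabla\ln P_1f|$ over all
$e^{-N}\le f\le1$ and all nilpotent groups with $\dim[\g,\g]\le m$. Under
non-negative Ricci curvature, Hamilton's estimate \cite{Ha} bounds the analogous
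quantity by $\sqrt{2N}$. We first show that the heat kernel has \emph{bounded}
logarithmic derivatives in certain central directions. It follows that suitable
partial sub-Laplacians, each involving boundedly many vector fields, almost
commute with the semi-group. Moving one of them to an intermediate time and
integrating by parts bounds it in terms of $M(N)$. Elliptic estimates in bounded
dimension then give
\[ M(N)^2\le C\big(N+M(N)\sqrt N\big). \]
A sharper version of the same loop shows that $\Theta=\limsup M(N)^2/2N$ satisfies
$\Theta\le\sqrt\Theta$. It borrows two ideas: the averaging of projections used
to construct quasicentral approximate units \cite{A}, and Margulis' argument for
the Liouville property of nilpotent groups \cite{Mar}.

Section \ref{s.finite} contains all the finite-dimensional estimates. Section
\ref{s.groups} describes the infinite-dimensional groups and their
approximations. In Section \ref{s.hk} we construct $\nu_T$, prove Theorems
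\ref{t.main} and \ref{t.two}, and give the examples on sharpness.

\section{Functional inequalities on finite-dimensional nilpotent groups}
\label{s.finite}

Fix $m\ge1$. Call $(G,\HH)$ \emph{admissible} if $G$ is a finite-dimensional
simply connected nilpotent Lie group, $\vv:=[\g,\g]$ has dimension at most $m$,
and $\HH\subset\g$ is a Euclidean subspace with $\g=\HH+\vv$. Then $\HH$
generates $\g$, and the step is at most $m+1$. We identify $G$ with $\g$ by the
exponential map. \emph{Constants $C$ depend only on $m$ and on the parameters in
their subscripts.}

Let $\tilde X$ be the left invariant vector field of $X\in\g$. For a subspace
$V\subset\HH$ with orthonormal basis $\{v_i\}$, set $L_V=\sum\tilde v_i^2$ and
$\nabla_Vf=\sum(\tilde v_if)v_i$. Write $L=L_\HH$, $\nabla=\nabla_\HH$ and
\[ P_tf(x)=e^{tL/2}f(x)=\int_G f(xg)p_t(g)\,dg. \]
The kernel $p_t$ is smooth, positive and invariant under inversion. Hence
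\begin{equation}\label{e.der}
\tilde XP_tf(x)=\int_Gf(xg^{-1})\,\tilde Xp_t(g)\,dg .
\end{equation}
All left invariant derivatives of $p_t$ satisfy Gaussian upper bounds
\cite[Chapter IV]{VSC}. So for bounded $f$ each left invariant derivative of
$P_tf$ is bounded, uniformly in $t\ge t_0>0$. This justifies the differentiations
and integrations by parts below.

Dividing the inner product of $\HH$ by $T$ preserves admissibility and turns
$P_T$ into $P_1$. We refer to this as \emph{scaling}. We also use the entropy
inequality: for a probability density $\rho$ with respect to a probability
measure $\nu$,
\begin{equation}\label{e.ent}
\int Y\rho\,d\nu\le\int\rho\ln\rho\,d\nu+\ln\int e^Y d\nu .
\end{equation}

\begin{nota}
For $N\ge1$, let $\mathcal F_N$ be the set of Borel functions with
$e^{-N}\le f\le1$. Put $\Ent_tf=P_t(f\ln f)/P_tf-\ln P_tf$. Given
$f\in\mathcal F_N$ and $x\in G$, define for $0\le t<1$
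\[ u_t=P_{1-t}f,\qquad \E_t\Psi=\frac{P_t(u_t\Psi)(x)}{u_0(x)},\qquad
S(t)=\E_t\ln u_t-\ln u_0(x). \]
\end{nota}

Thus $S(t)$ is the entropy of the density $g\mapsto u_t(xg)/u_0(x)$ with respect
to $p_t\,dg$. Differentiation gives
\begin{equation}\label{e.D}
\frac d{dt}\E_t\Psi_t=\E_t\mathcal D\Psi_t,\qquad
\mathcal D:=\partial_t+\tfrac12L+\langle\nabla\ln u_t,\nabla\,\cdot\,\rangle .
\end{equation}
By this and Jensen's inequality,
\begin{equation}\label{e.S}
S'(t)=\tfrac12\E_t|\nabla\ln u_t|^2,\qquad 0=S(0)\le S(t)\le\Ent_1f(x)\le N .
\end{equation}

\subsection{Central derivatives}

Let $\s=\{X\in\g:[X,\g]\text{ is central}\}$ be the second center of $\g$.

\begin{lem}\label{l.s}
In any Lie algebra with $\dim[\g,\g]\le m$, the subspace $\s$ commutes with
$\vv=[\g,\g]$ and has codimension at most $m^2+m^3$.
\end{lem}

\begin{proof}
The first claim follows from the Jacobi identity. The centralizer $\mathfrak a$
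of $\vv$ has codimension at most $m^2$, and $[\mathfrak a,\mathfrak a]$ is
central, again by the Jacobi identity. The elements of $\mathfrak a$ that commute
with a fixed complement of $\mathfrak a$ therefore lie in $\s$. They form a
subspace of codimension at most $m^3$ in $\mathfrak a$.
\end{proof}

For a continuous $\g$-valued semimartingale $\gamma$, let $g_t(\gamma)$ solve
$dg=g\circ d\gamma$, $g_0=\e$. If $\beta$ is another one, with values in $\s$ and
$\beta_0=0$, then
\begin{equation}\label{e.split}
g_t(\gamma+\beta)=g_t(\gamma)\cdot\Big(\beta_t+\frac12\int_0^t[\beta,\circ d\beta]
+\int_0^t[\beta,\circ d\gamma]\Big).
\end{equation}
Indeed, for a central process $c$, the left logarithmic differential of
$g(\gamma)\cdot(\beta+c)$ is
$d\gamma-[\beta,\circ d\gamma]+d\beta-\frac12[\beta,\circ d\beta]+dc$.

\begin{lem}\label{l.central}
Let $h,h'\in\HH\cap\s$ be orthonormal, $Z=[h,h']$, and $c_m=2\pi(m+1)$. For every
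bounded $f\ge0$ and $s\in\mathbb R$,
\[ P_tf(x\cdot sZ)\le e^{c_m|s|/t}P_tf(x). \]
If $Z_1,\dots,Z_k$ are all of this form, then for every bounded $f$,
\begin{equation}\label{e.Z}
|\tilde Z_1\cdots\tilde Z_kP_tf|\le(kc_m/t)^kP_t|f| .
\end{equation}
\end{lem}

\begin{proof}
By scaling, take $t=1$. Write Brownian motion on $\HH$ as $\gamma+\beta$, where
$\beta$ is its component in $\operatorname{span}(h,h')\cong\mathbb C$. The
coefficients $\zeta_k=\int_0^1e^{-2\pi ikt}d\beta_t$, $k\in\mathbb Z$, are
independent standard planar Gaussians. L\'evy's expansion of the area \cite{Le}
is
\[ \frac12\int_0^1[\beta,d\beta]
=\sum_{k\ge1}\frac{|\zeta_k-\zeta_0|^2-|\zeta_{-k}-\zeta_0|^2}{4\pi k}\,Z . \]
Condition on $\gamma$ and on all coefficients except
$\zeta^\pm=(\zeta_{\pm1},\dots,\zeta_{\pm(m+1)})\in\mathbb C^{m+1}$. This fixes
$g_1(\gamma)$ and $\beta_1=\zeta_0$. The remaining term of \eqref{e.split} is
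\[ \int_0^1[\beta,d\gamma]=[\beta_1,\gamma_1]+\int_0^1[\gamma,d\beta]
=\mathrm{const}+\Lambda_+\zeta^++\Lambda_-\zeta^-, \]
with real-linear maps $\Lambda_\pm:\mathbb C^{m+1}\to\vv$. The complex subspace
$\ker\Lambda_\pm\cap i\ker\Lambda_\pm$ has real codimension at most $2m$, so it
contains a unit vector $v^\pm$.

Condition also on the component of $\zeta^\pm$ orthogonal to $\mathbb Cv^\pm$,
and let $\eta_\pm v^\pm$ be the other component. Then \eqref{e.split} becomes
\[ g_1=g'\cdot\big(\alpha_+|\eta_++b_+|^2-\alpha_-|\eta_-+b_-|^2\big)Z,\qquad
\alpha_\pm=\sum_{k=1}^{m+1}\frac{|v_k^\pm|^2}{4\pi k}\ge\frac1{2c_m}, \]
where $g'$ and $b_\pm$ are fixed and $\eta_\pm$ are independent standard planar
Gaussians. The non-central chi-square law of $|\eta+b|^2$ is a Poisson mixture of
the laws $\chi^2_{2+2j}$, $j\ge0$. It is thus the law of $|\eta|^2$ plus an
independent variable. So the conditional law of the coefficient of $Z$ is a
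convolution with the law of $\alpha_+|\eta_+|^2-\alpha_-|\eta_-|^2$. The latter
has density proportional to $\exp(-r_+/2\alpha_+-r_-/2\alpha_-)$, whose logarithm
is $c_m$-Lipschitz. This property survives convolution, which proves the first
inequality.

Applying it to $f_\pm$ gives \eqref{e.Z} for $k=1$. Central vector fields commute
with $P_t$, so the general case follows from $P_t=(P_{t/k})^k$.
\end{proof}

\begin{lem}\label{l.basis}
Let $\mathcal K\subset\HH\cap\s$ be a subspace. There are at most $m$ elements
$Z_\ell$, each the bracket of an orthonormal pair in $\mathcal K$, and skew
operators $\Omega_\ell$ on $\mathcal K$ with $\|\Omega_\ell\|\le1$, such that
\begin{equation}\label{e.Om}
[w,w']=\sum_\ell\langle\Omega_\ell w,w'\rangle Z_\ell,\qquad w,w'\in\mathcal K .
\end{equation}
\end{lem}

\begin{proof}
Among the bases of $\operatorname{span}[\mathcal K,\mathcal K]$ that consist of
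such brackets, choose one of maximal volume. By Cramer's rule, the bracket of any
orthonormal pair has coordinates in $[-1,1]$.
\end{proof}

\subsection{Commutation estimates for partial sub-Laplacians}

Fix a unit vector $h\in\HH$ and define
\[ \HH_0=\HH\cap\s\cap h^\perp,\qquad V_k=\HH\ominus\HH_k,\qquad
\HH_{k+1}=\{w\in\HH_k:[w,V_k]=0\}. \]
Then $h\in V_0\subset V_1\subset\cdots$ and $\dim V_{k+1}\le(m+1)\dim V_k$. By
Lemma \ref{l.s}, $\dim V_k\le C_k$. Write $L_k=L_{V_k}$, and take
$Z_\ell,\Omega_\ell$ from Lemma \ref{l.basis} with $\mathcal K=\HH_0$. Since
$[\HH_1,V_0]=0$, formula \eqref{e.Om} also holds for $w\in\HH_1$ and all
$w'\in\HH$. Scaling by $T$ multiplies $Z_\ell$ by $T$ and leaves $\Omega_\ell$
and the subspaces unchanged.

\begin{lem}\label{l.bismut}
Let $0<f\le1$, $u=P_tf$ and $j\in\{1,2\}$. If $w_1,\dots,w_n\in\HH_1$ are
orthonormal, then
\[ \sum_{i=1}^n|\tilde w_i^{\,j}\tilde Z_\ell u|\le
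Ct^{-1-j/2}\big(n+\ln(1/u)\big)u . \]
\end{lem}

\begin{proof}
By scaling, take $t=2$, so that $\tilde Z_\ell u=P_1\Phi$ with
$\Phi=\tilde Z_\ell P_1f$. Let $B$ be Brownian motion on $\HH$, $g_1=g_1(B)$ and
$\bar B=\int_0^1B_\tau\,d\tau$. For a unit vector $w\in\HH_1$ and
$\beta_\tau=-\tau sw$, formula \eqref{e.split} and $[w,\vv]=0$ give
\[ (sw)\cdot g_1(B+\beta)=g_1\cdot s\Big[w,B_1-\int_0^1\tau\,dB_\tau\Big]
=g_1\cdot s[w,\bar B]. \]
By the Cameron--Martin formula,
\[ P_1\Phi(x\cdot sw)=\E\Big[\Phi\big(xg_1\cdot s[w,\bar B]\big)
e^{s\langle w,B_1\rangle-s^2/2}\Big]. \]
Differentiate $j$ times at $s=0$ and use \eqref{e.Om} and \eqref{e.Z}. The sum in
the lemma is then at most $C\,\E[P_1f(xg_1)(n+Y)]$, where
\[ Y=\sum_i\langle w_i,B_1\rangle^2
+\sum_{\ell'}\sum_i\langle\Omega_{\ell'}w_i,\bar B\rangle^2 . \]
This is a sum of the squared norms of at most $m+1$ centered Gaussian vectors in
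$\mathbb R^n$, each with covariance at most the identity. H\"older's inequality
gives $\E e^{Y/(4m+4)}\le2^{n/2}$. Now apply \eqref{e.ent} to $Y/(4m+4)$ with
$\rho=P_1f(xg_1)/u(x)\le1/u(x)$.
\end{proof}

In the next lemma it matters that the coefficient of $N$ does not depend on $R$.

\begin{lem}\label{l.comm}
Let $R\in\mathbb N$, $I\subset\{2,4,\dots,2R\}$ and $A=\sum_{k\in I}L_k$. For
$f\in\mathcal F_N$ and $0\le t<1$,
\[ |Au_0-P_tAu_t|\le\frac{CN+C_R}{1-t}\,u_0 . \]
\end{lem}

\begin{proof}
If $[w,v]$ is central, then
$[\tilde w^2,\tilde v^2]=2(\tilde w\tilde v+\tilde v\tilde w)\widetilde{[w,v]}$.
Put $E_k=V_k\ominus V_{k-1}$. Since $L=L_k+L_{\HH_k}$ and
$[\HH_{k+1},V_k]=[\HH_k,V_{k-1}]=0$, we obtain
\[ [L,L_k]=2\sum_\ell\sum_{w,v}\langle\Omega_\ell w,v\rangle
(\tilde w\tilde v+\tilde v\tilde w)\tilde Z_\ell, \]
where $w$ and $v$ run over orthonormal bases of $E_{k+1}$ and $E_k$. For fixed
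$\ell$, the coefficients form a symmetric matrix on $E_k\oplus E_{k+1}$ of norm
at most $1$. For $k\in I$ these spaces are mutually orthogonal and lie in
$\HH_1\cap V_{2R+1}$. Diagonalizing, we get
\[ [L,A]=2\sum_\ell\sum_i\sigma_{\ell i}\tilde w_{\ell i}^2\tilde Z_\ell,
\qquad|\sigma_{\ell i}|\le1, \]
where each $(w_{\ell i})_i$ is an orthonormal family of at most $C_R$ vectors in
$\HH_1$. Lemma \ref{l.bismut} yields $|[L,A]u_t|\le(1-t)^{-2}(CN+C_R)u_t$. It
remains to integrate $\frac d{dt}P_tAu_t=\frac12P_t[L,A]u_t$, using
$P_tu_t=u_0$.
\end{proof}

\subsection{Reduction to groups of bounded dimension}

Let $\F$ be a stratified group with orthonormal left invariant generators $Y_i$.
Denote its horizontal gradient again by $\nabla$, and set $\Delta=\sum Y_i^2$ and
$Q_t=e^{t\Delta/2}$. Let $\delta_r$ be the dilations and $|z|$ the horizontal
distance from $\e$ to $z$. The kernel $k_t$ of $Q_t$ has Gaussian upper and lower
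bounds, and $\nabla k_t$ has a Gaussian upper bound \cite[Section IV.4]{VSC}. In
particular $|\nabla k_t|\le C_\F t^{-1/2}k_{ct}$ for some $c=c(\F)$. For
continuous $\varphi$ of at most exponential growth in $|z|$, this gives
\begin{equation}\label{e.Q}
|\nabla Q_t\varphi|\le C_\F\,t^{-1/2}Q_{ct}|\varphi| .
\end{equation}

\begin{lem}\label{l.ell}
Let $\varphi>0$ be bounded on $\F$, with bounded left invariant derivatives, and
suppose that $|\Delta\varphi|\le\Lambda\varphi$ with $\Lambda>0$. Then
$|\nabla\varphi|\le C_\F\sqrt\Lambda\,\varphi$, and
\[ |\nabla\varphi-\nabla Q_s\varphi|\le C_\F\Lambda\sqrt s\,\varphi
\qquad\text{for }0<s\le1/\Lambda. \]
\end{lem}

\begin{proof}
Gronwall's lemma gives $Q_t\varphi\le e^{\Lambda t/2}\varphi$. Applying
\eqref{e.Q} to $Q_s\varphi-\varphi=\frac12\int_0^sQ_t\Delta\varphi\,dt$ proves
the second bound. For the first, take $s=1/\Lambda$ and apply \eqref{e.Q} to
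$Q_s\varphi$.
\end{proof}

The following Liouville property is a variant of \cite{Mar}.

\begin{lem}\label{l.liou}
Let $\varphi_0,\varphi_1,\dots$ be positive functions on $\F$ with
$\varphi_k=Q_1\varphi_{k+1}$. Suppose that each $\ln\varphi_k$ is $a$-Lipschitz
for the horizontal distance. Then $\ln\varphi_0$ is a smooth convex function of
the first-layer coordinates alone.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of all such sequences with $\varphi_0(\e)=1$. The
identity $Q_k\varphi_k(\e)=1$ and the Lipschitz condition bound $\varphi_k(\e)$
above and below, uniformly on $\mathcal S$. Hence $\mathcal S$ is compact for
termwise locally uniform convergence.

Suppose that $\F$ has step $r\ge2$, and let $c$ lie in its top layer. Let
$\lambda$ be the maximum of $\varphi_0(c)$ on $\mathcal S$, attained at
$(\psi_k)$. Shifting the index and translating on the left, we find
$\varphi_k(zc)\le\lambda\varphi_k(z)$ for all $k$, $z$ and
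$(\varphi_k)\in\mathcal S$. The function
$z\mapsto\lambda\psi_1(z)-\psi_1(zc)$ is thus continuous and non-negative. Since
$c$ is central, its integral against $k_1$ is $\lambda-\psi_0(c)=0$, so it
vanishes. Therefore $\psi_1(c^j)=\lambda^j\psi_1(\e)$. As $|c^j|=j^{1/r}|c|$, the
Lipschitz condition forces $\lambda=1$.

The same holds for $c^{-1}$, so every $\varphi_k$ is invariant under the top
layer. The hypotheses pass to the quotient, and by induction we may assume that
$\F$ is Euclidean. There $\varphi_0=Q_k\varphi_k$ is smooth, and
$\ln\varphi_0(z)+|z|^2/2k$ is convex because it is the logarithm of a Laplace
transform. Let $k\to\infty$.
\end{proof}

We return to $G$ and fix $R\in\mathbb N$. Let $\{v_i\}$ be an orthonormal basis
of $V_{2R}$ with $v_1=h$. From now on $\F$ is the free nilpotent group of step
$m+1$ on $\dim V_{2R}$ generators, and $\chi:\F\to G$ is the homomorphism sending
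$Y_i$ to $v_i$. Only finitely many $\F$ occur for given $m$ and $R$, so
$C_\F\le C_R$. With $\beta$ a Brownian motion on $\HH_{2R}$, define
\begin{equation}\label{e.U}
U_t(z)=\E\,u_t\big(x\cdot g_t(\beta)\cdot\chi(z)\big),
\qquad z\in\F,\quad 0\le t\le\tfrac12 .
\end{equation}
Applying $Y_i$ to $U_t$ amounts to applying $\tilde v_i$ to $u_t$ under the
expectation.

\begin{lem}\label{l.leaf}
For $f\in\mathcal F_N$,
\[ |(\partial_t+\tfrac12\Delta)U_t(z)|\le C(|z|+|z|^2)\min\{1,NU_t(z)\}. \]
\end{lem}

\begin{proof}
We have $\chi(z)\in\bar z+\vv$ for some $\bar z\in V_{2R}$ with
$|\bar z|\le|z|$. For $w\in\HH_{2R}$, it follows that
$\chi(z)^{-1}\cdot w\cdot\chi(z)=w+[w,\bar z]$. Let $\{w_j\}$ be an orthonormal
basis of $\HH_{2R}$. Put
$y_\ell=\sum_j\langle\Omega_\ell w_j,\bar z\rangle w_j\in\HH_1$, so that
$|y_\ell|\le|z|$. By It\^o's formula, $(\partial_t+\frac12\Delta)U_t(z)$ is
obtained by applying to $u_t$ in \eqref{e.U} the operator
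\[ -\tfrac12L+\tfrac12L_{2R}
+\tfrac12\sum_j\big(\tilde w_j+\widetilde{[w_j,\bar z]}\big)^2
=\sum_\ell\tilde y_\ell\tilde Z_\ell
+\tfrac12\sum_{\ell,\ell'}\langle y_\ell,y_{\ell'}\rangle
\tilde Z_\ell\tilde Z_{\ell'} . \]
Now use Lemma \ref{l.bismut}, \eqref{e.Z}, and the inequality
$u(1+\ln(1/u))\le\min\{1,2Nu\}$ for $e^{-N}\le u\le1$.
\end{proof}

\subsection{Gradient bounds}

Define
\[ M(N)=\sup\sqrt t\,|\nabla\ln P_tf(x)|, \]
the supremum being over all admissible pairs, all $t>0$, $x\in G$ and
$f\in\mathcal F_N$. By scaling, it is enough to take $t=1$.

\begin{prop}\label{p.rough}
We have $M(N)\le C\sqrt N$. Moreover, $|L_{2R}P_tf|\le C_RNt^{-1}P_tf$ for all
$f\in\mathcal F_N$.
\end{prop}

\begin{proof}
We first show that $M(N)$ is finite. With $R=1$, Duhamel's formula reads
\[ U_0=Q_{1/2}U_{1/2}-\int_0^{1/2}Q_t(\partial_t+\tfrac12\Delta)U_t\,dt . \]
By \eqref{e.Q} and Lemma \ref{l.leaf}, $|\tilde hu_0(x)|=|Y_1U_0(\e)|\le C$.
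Since $h$ was arbitrary, scaling gives
\begin{equation}\label{e.crude}
|\nabla P_tf|\le Ct^{-1/2},\qquad f\in\mathcal F_N,
\end{equation}
and so $M(N)\le Ce^N$.

Let $0\le\Phi\le1$ and let $w\in\HH$ be a unit vector. Apply the definition of
$M(N)$ at $\e$ to $g\mapsto e^{-N}+(1-e^{-N})\Phi(g^{-1})$. By \eqref{e.der},
\begin{equation}\label{e.dual}
\sqrt t\,\Big|\int\Phi\,\tilde wp_t\,dg\Big|
\le M(N)\Big(2e^{-N}+\int\Phi\,p_t\,dg\Big).
\end{equation}
Integration by parts gives, for $0<t<1$,
\begin{equation}\label{e.ibp}
P_t(\tilde w^2u_t)(x)=-\int(\tilde wu_t)(xg)\,\tilde wp_t(g)\,dg .
\end{equation}
By \eqref{e.S} we can choose $t\in[\frac14,\frac12]$ with $S'(t)\le4N$. In view
of \eqref{e.crude}, we may use \eqref{e.dual} for the positive and negative parts
of $C^{-1}(\tilde wu_t)(x\,\cdot)$. Therefore
\[ |P_t(\tilde w^2u_t)(x)|\le CM(N)\big(e^{-N}+u_0(x)\,\E_t|\nabla\ln u_t|\big)
\le CM(N)\sqrt N\,u_0(x). \]
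Sum over a basis of $V_{2R}$ and apply Lemma \ref{l.comm} with $I=\{2R\}$. We
obtain, at every point of $G$,
\begin{equation}\label{e.loop}
|L_{2R}u_0|\le C_R\big(N+M(N)\sqrt N\big)u_0 .
\end{equation}

Take $R=1$ and apply Lemma \ref{l.ell} to $U_0=u_0(x\chi(\cdot))$. This gives
$|\tilde h\ln u_0(x)|^2\le C(N+M(N)\sqrt N)$. Taking the supremum, we get
$M(N)^2\le C(N+M(N)\sqrt N)$. Since $M(N)$ is finite, $M(N)\le C\sqrt N$. The
second claim now follows from \eqref{e.loop} and scaling.
\end{proof}

In particular $\Theta:=\limsup_{N\to\infty}M(N)^2/2N$ is finite.

\begin{lem}\label{l.exp}
If $\theta>\Theta$ and $V\subset\HH$ has dimension at most $n$, then for all
$t>0$,
\[ \int\exp\Big(\frac{t|\nabla_V\ln p_t|^2}{2\theta}\Big)p_t\,dg
\le C_{\theta,n}. \]
\end{lem}

\begin{proof}
Choose $\Theta<\theta_1<\theta_2<\theta$, so that $M(N)^2\le2\theta_1N$ for large
$N$. For a unit vector $w$, regard $\xi_w=\sqrt t\,\tilde w\ln p_t$ as a random
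variable under $p_t\,dg$. Let $b$ be the probability of
$\{\xi_w>\sqrt{2\theta_2N}\}$. For large $N$, \eqref{e.dual} applied to the
indicator of this event gives $\sqrt{\theta_2}\,b\le\sqrt{\theta_1}(2e^{-N}+b)$.
Hence $\{\xi_w>r\}$ has probability at most $C_\theta e^{-r^2/2\theta_2}$ for all
$r>0$.

Choose $\varepsilon>0$ with $(1+\varepsilon)^2\theta_2<\theta$. For a net of at
most $C_{\theta,n}$ unit vectors $w\in V$, we have
$\sqrt t\,|\nabla_V\ln p_t|\le(1+\varepsilon)\max_w\xi_w$. A union bound finishes
the proof.
\end{proof}

\begin{prop}\label{p.sharp}
$\Theta\le1$.
\end{prop}

\begin{proof}
Fix $\lambda>2\sqrt\Theta$. It suffices to prove that $2\Theta\le\lambda$.

\emph{Step 1.} Put $\mathcal L=R^{-1}(L_2+L_4+\dots+L_{2R})$. We claim that there
are $R$ and $N_0$, depending only on $m$ and $\lambda$, such that
\begin{equation}\label{e.step1}
\mathcal Lu_0\le\lambda Nu_0\quad\text{on }G,
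\qquad\text{for all }N\ge N_0\text{ and }f\in\mathcal F_N .
\end{equation}
Let $\theta>\Theta$ and $0<\varepsilon<1$. Use \eqref{e.ibp}, the Cauchy--Schwarz
inequality and \eqref{e.S}, and then \eqref{e.ent} and Lemma \ref{l.exp}:
\begin{align*}
\Big(\frac{P_t\mathcal Lu_t(x)}{u_0(x)}\Big)^2
&\le2S'(t)\int|\nabla_{V_{2R}}\ln p_t(g)|^2\,\frac{u_t(xg)}{u_0(x)}\,p_t(g)\,dg\\
&\le\frac{4\theta}{t}\,S'(t)\big(S(t)+C_{\theta,R}\big).
\end{align*}
Set
\[ a=\Big(\frac{\mathcal Lu_0(x)}{u_0(x)}-\frac{CN+C_R}{R\varepsilon}\Big)_+, \]
with the constants of Lemma \ref{l.comm}. That lemma gives
$ta^2\le4\theta S'(t)(S(t)+C_{\theta,R})$ for $0<t\le1-\varepsilon$. Integrating
in $t$, we find $(1-\varepsilon)^2a^2\le4\theta(N+C_{\theta,R})^2$. Hence
\[ \frac{\mathcal Lu_0(x)}{Nu_0(x)}\le\frac{2\sqrt\theta}{1-\varepsilon}
+\frac C{R\varepsilon}+\frac{C_{\theta,R,\varepsilon}}N . \]
Choosing $\theta$ and $\varepsilon$, then $R$, and then $N_0$ proves
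\eqref{e.step1}.

\emph{Step 2.} Choose $N_n\to\infty$, admissible pairs $(G_n,\HH^n)$, points
$x_n$, unit vectors $h_n$ and $f_n\in\mathcal F_{N_n}$ such that
$|\tilde h_n\ln P_1f_n(x_n)|^2/N_n\to2\Theta$. For each $n$, take the basis
$\{v_i\}$ adapted to $V_0\subset\dots\subset V_{2R}$. Then
$\mathcal L=\sum a_i\tilde v_i^2$ with $a_1=1$ and
$a_i\in\{1/R,2/R,\dots,1\}$. After passing to a subsequence, neither $\F$ nor the
$a_i$ depend on $n$. With $U^n$ as in \eqref{e.U}, set
\[ \varphi^n_t(z)=\frac{U^n_{t/N_n}(\delta_{1/\sqrt{N_n}}z)}{U_0^n(\e)},
\qquad 0\le t\le N_n/2 . \]
Then $|Y_1\varphi_0^n(\e)|^2\to2\Theta$, and
$\sum a_iY_i^2\varphi_0^n\le\lambda\varphi_0^n$ for large $n$ by \eqref{e.step1}.
Proposition \ref{p.rough} and Lemma \ref{l.leaf} give
\begin{gather*}
|\nabla\varphi_t^n|\le C\varphi_t^n,\qquad|\Delta\varphi_t^n|\le C_R\varphi_t^n,\\
|(\partial_t+\tfrac12\Delta)\varphi_t^n(z)|
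\le CN_n^{-1/2}(|z|+|z|^2)\varphi_t^n(z).
\end{gather*}
The last two bounds control $\partial_t\ln\varphi_t^n(\e)$. Together with the
first, they show that $|\ln\varphi_t^n(z)|\le C_R(t+|z|)$.

By the Arzel\`a--Ascoli theorem, along a further subsequence
$\varphi_k^n\to\varphi_k$ locally uniformly for every integer $k\ge0$. Duhamel's
formula and dominated convergence give $\varphi_k=Q_1\varphi_{k+1}$. By Lemma
\ref{l.liou}, $\ln\varphi_0$ is a smooth convex function of the first layer.
Consequently $Y_i^2\varphi_0\ge(Y_i\varphi_0)^2/\varphi_0$ for every $i$. The
inequality $\sum a_iY_i^2\varphi_0\le\lambda\varphi_0$ holds in the sense of
distributions, hence pointwise. As $a_1=1$, we conclude that
$|Y_1\varphi_0|\le\sqrt\lambda\,\varphi_0$.

On functions of the first layer, $Y_1$ commutes with $Q_s$. Also
$Y_1Q_s\varphi_0^n(\e)\to Y_1Q_s\varphi_0(\e)$ by \eqref{e.Q}. So for small
$s>0$, Lemma \ref{l.ell} applied to $\varphi_0^n$ gives
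\[ \sqrt{2\Theta}=\lim_n|Y_1\varphi_0^n(\e)|\le|Y_1Q_s\varphi_0(\e)|+C_R\sqrt s
\le\sqrt\lambda\,Q_s\varphi_0(\e)+C_R\sqrt s . \]
The right side tends to $\sqrt\lambda$ as $s\downarrow0$.
\end{proof}

\subsection{Reverse log Sobolev inequalities}

\begin{thm}\label{t.rls}
There is a bounded non-increasing function $\kappa:(0,\infty)\to[1,\infty)$,
depending only on $m$ and tending to $1$ at infinity, with the following
property. For every admissible pair, all $T,s>0$, and every $f>0$ with $\ln f$
bounded,
\begin{equation}\label{e.rls}
\sqrt T\,|\nabla\ln P_Tf|\le\frac{\Ent_Tf}{s}+\frac{s\,\kappa(s)}2 .
\end{equation}
\end{thm}

\begin{proof}
For a unit vector $h\in\HH$, the variable $\xi=\sqrt T\,\tilde h\ln p_T$ has mean
zero under $p_T\,dg$. By Lemma \ref{l.exp} and Proposition \ref{p.sharp},
$\E e^{\xi^2/2\theta}\le C_\theta$ for every $\theta>1$. Thus
$\E e^{s\xi}\le C_\theta e^{\theta s^2/2}$ for all $s$, and
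$\E e^{s\xi}\le1+s^2\E[\xi^2e^{|\xi|}]\le e^{Cs^2}$ for $|s|\le1$. It follows
that
\[ \kappa(r)=\max\Big\{1,\ \sup 2s^{-2}\ln\E e^{s\xi}\Big\}, \]
with the supremum over $s\ge r$ and all $G,\HH,h,T$, is bounded, non-increasing
and tends to $1$.

By \eqref{e.der}, $\sqrt T\,\tilde h\ln P_Tf(x)=\E[\xi\rho]$, where
$\rho(g)=f(xg^{-1})/P_Tf(x)$ has entropy $\Ent_Tf(x)$. Apply \eqref{e.ent} with
$Y=s\xi$.
\end{proof}

In step two, Lemma \ref{l.central} can be combined directly with the Bochner
identity that underlies \cite{BG,BGM}.

\begin{prop}\label{p.two}
If $\vv$ is central, then for every $f>0$ with $\ln f$ bounded,
\[ \sqrt T\,|\nabla\ln P_Tf|\le\sqrt{2\Ent_Tf}+20m(m+1). \]
In particular, \eqref{e.rls} also holds with $\kappa(s)=1+40m(m+1)/s$.
\end{prop}

\begin{proof}
We may assume that $T=1$ and $f\in\mathcal F_N$ for some $N$. Here $\s=\g$, and
we use Lemma \ref{l.basis} with $\mathcal K=\HH$. Let $\phi=\ln u_t$, and let
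$\{v_i\}$ be an orthonormal basis of $\HH$. Differentiating
$\partial_t\phi+\frac12L\phi+\frac12|\nabla\phi|^2=0$ gives
\[ \mathcal D\tilde Z_\ell\phi=0,\qquad
\mathcal D\nabla\phi=\sum_\ell\Omega_\ell
\big(\nabla\tilde Z_\ell\phi+(\tilde Z_\ell\phi)\nabla\phi\big). \]
Hence $\mathcal D(\tilde Z_\ell\phi)^2=|\nabla\tilde Z_\ell\phi|^2$. Since
$\Omega_\ell$ is skew with norm at most $1$,
\[ \mathcal D|\nabla\phi|^2=\sum_{i,j}(\tilde v_j\tilde v_i\phi)^2
+2\sum_\ell\langle\Omega_\ell\nabla\tilde Z_\ell\phi,\nabla\phi\rangle
\ge-2|\nabla\phi|\sum_\ell|\nabla\tilde Z_\ell\phi| . \]
Put $a(t)=\E_t|\nabla\phi|^2$ and $b_\ell(t)=\E_t(\tilde Z_\ell\phi)^2$. By
\eqref{e.D}, $a'\ge-2\sqrt a\sum_\ell\sqrt{b_\ell'}$, and so
$\sqrt{a(0)}\le\sqrt{a(t)}+\sum_\ell\int_0^t\sqrt{b_\ell'}$. Averaging over
$t\in(0,1)$ and using \eqref{e.S}, we get
\[ \sqrt{a(0)}\le\sqrt{2\Ent_1f(x)}+\sum_\ell\int_0^1(1-t)\sqrt{b_\ell'(t)}\,dt . \]
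By \eqref{e.Z}, $b_\ell(t)\le c_m^2(1-t)^{-2}$. The Cauchy--Schwarz inequality
and an integration by parts bound the square of each integral by
\[ \int_0^1(1-t)^{-1/2}dt\int_0^1(1-t)^{5/2}b_\ell'\,dt
\le5\int_0^1(1-t)^{3/2}b_\ell\,dt\le10c_m^2 . \]
There are at most $m$ terms, and $2\pi\sqrt{10}<20$.
\end{proof}

\subsection{Wang type Harnack inequalities}

Let $d$ be the horizontal distance of $(G,\HH)$, and write $q'=q/(q-1)$.

\begin{prop}\label{p.har}
Suppose that \eqref{e.rls} holds with some non-increasing $\kappa$. If $q>1$,
$\ln f$ is bounded and $d(x,y)<D\sqrt T$, then
\[ P_Tf(y)\le\big(P_Tf^{q'}(x)\big)^{1/q'}
\exp\Big(\frac{(q-1)D^2}2\int_0^1\kappa\big((q-1+\tau)D\big)\,d\tau\Big). \]
\end{prop}

\begin{proof}
Let $\sigma:[0,1]\to G$ be a horizontal path from $y$ to $x$ with speed at most
$D\sqrt T$. Following \cite{W}, put $b=1+\tau/(q-1)$ and
$\psi(\tau)=b^{-1}\ln P_Tf^b(\sigma(\tau))$. Inequality \eqref{e.rls} for $f^b$,
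with $s=Db/b'=(q-1+\tau)D$, gives
\[ \psi'\ge\frac{b'}{b^2}\Ent_T(f^b)-\frac Db\sqrt T\,|\nabla\ln P_Tf^b|
\ge-\frac{(q-1)D^2}2\kappa(s). \]
Integrate over $[0,1]$.
\end{proof}

With $\kappa$ from Theorem \ref{t.rls}, define
\[ K_m(r)=\int_0^1\kappa(\tau r)\,d\tau\quad(r>0),\qquad K_m(0)=\sup\kappa . \]
This function is continuous, non-increasing and tends to $1$. Since
$q-1+\tau\ge q\tau$, the exponent in Proposition \ref{p.har} is at most
\begin{equation}\label{e.exp1}
\tfrac12K_m(qD)(q-1)D^2 .
\end{equation}
When $\vv$ is central, Proposition \ref{p.two} allows instead the exponent
\begin{equation}\label{e.exp2}
\tfrac12(q-1)D^2+20m(m+1)D .
\end{equation}

\section{Semi-infinite nilpotent groups}\label{s.groups}

\subsection{Definition and examples}

Let $W$ be a real separable Banach space with a centered non-degenerate Gaussian
measure $\mu$ and Cameron--Martin space $H$; see \cite{Bo}. The following class
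of groups is due to Melcher \cite{M1}.

\begin{df}
Let $\vv$ be finite-dimensional, and let $\g=W\oplus\vv$ carry a continuous
nilpotent Lie bracket with values in $\vv$. The \emph{semi-infinite nilpotent
group} $G$ is $\g$ with the Baker--Campbell--Hausdorff product. Its
\emph{Cameron--Martin subgroup} is $G_{CM}=H\oplus\vv$.
\end{df}

We always assume \eqref{e.h}. By nilpotency this is H\"ormander's condition: the
iterated brackets of elements of $W$ span $\vv$. By continuity, so do those of
finitely many elements of $H$. The product of $G$ is continuous, and the bracket
is Hilbert--Schmidt on $H\times H$ \cite[Section 3.1]{BGM}.

\begin{example}
Let $\mathfrak n=\mathbb R^k\oplus\vv$ be stratified of step $r\ge3$, with first
layer $\mathbb R^k$ and $\vv=[\mathfrak n,\mathfrak n]$. Take a continuous linear
surjection $A:W\to\mathbb R^k$, and any continuous skew form $\omega$ on $W$ with
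values in the top layer. Then
\[ [(w,v),(w',v')]=[Aw+v,Aw'+v']_{\mathfrak n}+\omega(w,w') \]
defines a Lie algebra of step $r$ satisfying \eqref{e.h}.
\end{example}

\subsection{Projection groups and distances}

\begin{nota}
Let $\Proj$ be the set of finite rank orthogonal projections $\Pi$ of $H$ such
that $\ker\Pi$ lies in the second center $\s$ of $\g$ and the iterated brackets
of $\Pi H$ span $\vv$. Put $G_\Pi=\Pi H\oplus\vv$.
\end{nota}

By Lemma \ref{l.s}, the closed subspace $H\cap\s$ has finite codimension in $H$.
So $\Proj$ is non-empty, and it contains every finite rank orthogonal projection
that dominates one of its members. Each $G_\Pi$ is a subgroup of $G$, and
$(G_\Pi,\Pi H)$ is admissible. Let $d_\Pi$ be its horizontal distance.

For $x,y\in G_{CM}$, let $d(x,y)$ be the infimum of
$\int_0^1\|\dot\gamma\|_H\,dt$ over piecewise $C^1$ paths $\gamma:[0,1]\to H$
with $x\cdot g_1(\gamma)=y$. It is finite, because $x$ and $y$ lie in a common
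$G_\Pi$.

\begin{lem}\label{l.approx}
If $y\in G_{CM}$ and $d(\e,y)<a$, there are $\Pi_k\in\Proj$ and
$y_k\in G_{\Pi_k}$ such that $d_{\Pi_k}(\e,y_k)<a$ and $y_k\to y$ in $G$.
\end{lem}

\begin{proof}
Take $\gamma$ of length less than $a$ with $g_1(\gamma)=y$. Its dyadic polygonal
interpolations $\gamma_k$ are no longer than $\gamma$, each lies in a
finite-dimensional subspace, and $\dot\gamma_k\to\dot\gamma$ in $L^1([0,1];H)$.
By nilpotency, $g_1(\gamma)$ is a finite sum of iterated integrals of continuous
multilinear expressions in $\dot\gamma$. Hence $y_k=g_1(\gamma_k)\to y$.
\end{proof}

\section{Heat kernel measure on $G$ and the quasi-invariance theorem}\label{s.hk}

\subsection{Brownian motion on $G$}\label{s.BM}

Let $B$ be Brownian motion on $W$. For $\Pi\in\Proj$, the process $\Pi B$ is
defined through the measurable linear functionals $\langle h,\cdot\rangle_H$. It
is a Brownian motion on $\Pi H$.

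\begin{prop}\label{p.bm}
If $\Pi_n\in\Proj$ and $\Pi_n\uparrow I_H$, then $g_t(\Pi_nB)$ converges in
probability in $G$. The limit $g_t$ does not depend on the sequence.
\end{prop}

\begin{proof}
Apply \eqref{e.split} with $\gamma=\Pi_1B$ and $\beta^n=(\Pi_n-\Pi_1)B$. Then
$\beta_t^n\to\beta_t:=B_t-\gamma_t$ almost surely in $W$ \cite[Section 3.5]{Bo}.
By skew symmetry and independence, the two integrals are It\^o integrals. They
converge in $L^2$, since the bracket is Hilbert--Schmidt. The limit is
\[ g_t=g_t(\gamma)\cdot\Big(\beta_t+\frac12\int_0^t[\beta,d\beta]
+\int_0^t[\beta,d\gamma]\Big), \]
which depends at most on $\Pi_1$. Any two choices of $\Pi_1$ can be continued by
the same $\Pi_2,\Pi_3,\dots$, so they give the same limit.
\end{proof}

We take this process as the solution of $dg_t=g_t\circ dB_t$, and set
$\nu_t=\mathrm{Law}(g_t)$. When $\vv$ is central,
$g_t=(B_t,\frac12\int_0^t[B,dB])$ is the process of \cite{BGM}. Like its
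approximations, $\nu_t$ is invariant under inversion.

\subsection{Quasi-invariance and Radon--Nikodym derivative estimates}

\begin{proof}[Proof of Theorem \ref{t.main}]
Inversion exchanges left and right translations, and $d(\e,y^{-1})=d(\e,y)$. So
it suffices to treat left translations.

Let $y\in G_{CM}$ and $D>d(\e,y)/\sqrt T$. Take $y_k$ from Lemma \ref{l.approx}
with $a=D\sqrt T$. Let $f$ be bounded and continuous on $G$, and let
$\varepsilon>0$. For fixed $k$, apply Proposition \ref{p.har} and \eqref{e.exp1}
to $|f|+\varepsilon$ on $G_\Pi$ with $\Pi\ge\Pi_k$, at the points $y_k$ and $\e$.
Let $\Pi\uparrow I_H$ using Proposition \ref{p.bm}. Then let $k\to\infty$,
$\varepsilon\downarrow0$ and $D\downarrow d(\e,y)/\sqrt T$. The result is
\[ \int|f(yx)|\,d\nu_T(x)\le\|f\|_{L^{q'}(\nu_T)}
\exp\Big(K_m\Big(\frac{q\,d(\e,y)}{\sqrt T}\Big)\frac{(q-1)d^2(\e,y)}{2T}\Big). \]
Bounded continuous functions are dense in $L^{q'}(\nu_T)$ and determine measures.
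By duality, the translate of $\nu_T$ has a density $J_y$ satisfying the upper
bound in \eqref{e.main}. The same statement for $y^{-1}$ gives equivalence.

The map $(w,v)\mapsto w$ is a homomorphism from $G$ to $W$. It sends $\nu_T$ to
the law of $B_T$, and the translate by $y=(h,v)$ to the law of $h+B_T$. By the
Cameron--Martin theorem these two laws are singular if $h\notin H$, which proves
(1). If $h\in H$, the conditional expectation of $J_y$ given $w$ is
$\exp(\langle h,w\rangle_H/T-\|h\|_H^2/2T)$. Its $L^q$-norm is
$\exp((q-1)\|h\|_H^2/2T)$, and Jensen's inequality gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.two}]
The same argument with \eqref{e.exp2} in place of \eqref{e.exp1} gives
\eqref{e.two}. Every $y\in\vv$ is a finite sum $\sum s_i[h_i,h_i']$ as in the
statement. By Lemma \ref{l.central} and Proposition \ref{p.bm}, the translates of
$\nu_T$ by $\pm y$ are at most $\exp(c_m\sum|s_i|/T)\,\nu_T$. This bounds
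$|\ln J_y|$. If $y\notin\vv$, letting $q\to\infty$ in the lower bound of
\eqref{e.main} shows that $J_y$ is unbounded.
\end{proof}

\subsection{Sharpness}\label{s.sharp}

\begin{prop}\label{p.lower}
Any function $K_m$ as in Theorem \ref{t.main} satisfies
$K_m(0)\ge(m^2+3m+4)/4$.
\end{prop}

\begin{proof}
Take the filiform algebra with basis $X_1,\dots,X_{m+2}$ and brackets
$[X_1,X_j]=X_{j+1}$ for $2\le j\le m+1$. Let $W=H$ have orthonormal basis
$X_1,X_2$. (One may add an infinite-dimensional abelian factor.) The homogeneous
dimension is $\mathsf Q=(m^2+3m+4)/2$. By dilation,
$\int p_t\ln p_t=\mathrm{const}-\frac{\mathsf Q}2\ln t$. Differentiating gives
the identity $\int|\nabla\ln p_1|^2p_1=\mathsf Q$ of \cite{BB}. So some unit
vector $h$ has $\int(\tilde h\ln p_1)^2p_1\ge\mathsf Q/2$.

For right translation by $sh$ at time $1$, the density is
$J(x)=p_1(x\cdot(-sh))/p_1(x)$. Fatou's lemma, applied to the non-negative
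functions $s^{-2}(J^q-1-q(J-1))$, yields
\[ \liminf_{s\to0}s^{-2}\ln\|J\|_{L^q(\nu_1)}\ge(q-1)\mathsf Q/4 . \]
Comparison with \eqref{e.main} gives $K_m(0)\ge\mathsf Q/2$.
\end{proof}

We quoted \eqref{e.bgm} as printed in the arXiv version of \cite{BGM}. For $m=1$
and $q>4$, the last display shows that its numerical factors must be enlarged in
the normalization $P_t=e^{tL/2}$. Nothing above uses \eqref{e.bgm}.

For the final example, let $H=\ell^2$ and $W=\{w:\sum2^{-i}w_i^2<\infty\}$. Let
$\vv$ be the Hilbert space of skew arrays with $\sum2^{-i-j}c_{ij}^2<\infty$,
taken to be central. The bracket $[w,w']_{ij}=w_iw_j'-w_jw_i'$ is continuous, and
its values span a dense subspace of $\vv$. Let
$g_1=(B_1,\frac12\int_0^1[B,dB])$.

\begin{prop}
On this step two group, the laws of $(h,0)\cdot g_1$, $h\in H$, are mutually
singular.
\end{prop}

\begin{proof}
It suffices to recover $h$ almost surely from $(w,c)=(h,0)\cdot g_1$ by a Borel
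map that does not depend on $h$. For $i\ne j$,
\[ a_{ij}:=c_{ij}+\tfrac12w_iw_j=\int_0^1(h_i+B_t^i)\,dB_t^j+\tfrac12h_ih_j . \]
Define Borel functions of $(w,c)$ by
\[ \xi_0^i=w_i,\qquad
\xi_{k+1}^i=(k+1)\lim_{n\to\infty}\frac1n\sum_{j=i+1}^{i+n}a_{ij}\xi_k^j, \]
with the value $0$ where there is no finite limit. We claim that almost surely
\[ \xi_k^i=h_i+\int_0^1(1-t)^k\,dB_t^i . \]
This is clear for $k=0$, so assume it for $k$. The terms of $a_{ij}\xi_k^j$ that
contain $h_j$ have averages tending to zero, by the Cauchy--Schwarz inequality
and $h\in\ell^2$. Given $B^i$, the remaining terms are independent and
identically distributed, with mean
\[ \int_0^1(h_i+B_t^i)(1-t)^k\,dt
=\frac1{k+1}\Big(h_i+\int_0^1(1-t)^{k+1}\,dB_t^i\Big). \]
The law of large numbers proves the claim. Finally,
$\xi_k^i=h_i+k\int_0^1(1-t)^{k-1}B_t^i\,dt$ tends to $h_i$ as $k\to\infty$,
because $B^i$ is continuous and $B_0^i=0$.
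\end{proof}

\end{document}
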